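\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\qed}{\hspace*{\fill} \rule{7pt}{7pt}}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }

\begin{document}

\title{Monotone subarrays in arrays of exponential size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_d(n)$ be the least $N$ such that every $d$-dimensional $N\times\cdots\times N$ array of distinct reals contains a monotone $n\times\cdots\times n$ subarray.
Let $L_d(n)$ be the least $N$ that forces a lexicographically ordered subarray of this size.
It is known that $M_2(n)$ is at least exponential and at most doubly exponential, and Buci\'c, Sudakov and Tran asked which of the two is closer to the truth.
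We answer their question by proving that $M_2(n)\le L_2(n)\le 2^{O(n^2\log n)}$.
For every fixed $d\ge 3$ we also prove that $L_d(n)\le 2^{2^{O(n^{d-2}\log n)}}$.
This removes an exponential from the previous bound for $L_d(n)$ and improves the previous bound for $M_d(n)$.
\end{abstract}

\section{Introduction}

A {\em $d$-dimensional array} is an injective function $f:A_1\times\cdots\times A_d\to\mathbb{R}$, where the $A_i$ are finite sets of integers.
Its {\em entries} are the points of its domain, and it has {\em size} $N$ if $|A_i|=N$ for all $i$.
A {\em subarray} is a restriction of $f$ to a product of subsets of the $A_i$.
A {\em line in direction $i$} is obtained by fixing every coordinate except the $i$th.
When $d=2$, the entry $(r,c)$ lies in row $r$ and column $c$.
Logarithms are to base $2$, and implicit constants may depend on $d$.

By the theorem of Erd\H{o}s and Szekeres \cite{ES}, every sequence of $n^2$ distinct reals has a monotone subsequence with $n$ terms.
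Fishburn and Graham \cite{FG} extended this theorem to all dimensions.

\begin{definition}\label{def:1}
An array is {\em monotone} if, for each $i$, the lines in direction $i$ are all increasing or all decreasing.
Let $M_d(n)$ be the least $N$ such that every $d$-dimensional array of size $N$ has a monotone subarray of size $n$.
\end{definition}
They also found the most rigid pattern that cannot be avoided.
\begin{definition}\label{def:2}
An array $f$ is {\em lex-monotone} if, after a permutation of the coordinates, there are signs $s_1,\ldots,s_d\in\{-1,1\}$ with the following property.
Whenever $i$ is the first coordinate in which two entries $x,y$ differ, $f(x)<f(y)$ if and only if $s_ix_i<s_iy_i$.
Let $L_d(n)$ be the least $N$ such that every $d$-dimensional array of size $N$ has a lex-monotone subarray of size $n$.
\end{definition}
Plainly $M_d(n)\le L_d(n)$.
Fishburn and Graham proved that both numbers are finite, with upper bounds of tower or Ackermann type, and that $M_d(n)\ge 2^{\Omega(n^{d-1}\log n)}$.
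Buci\'c, Sudakov and Tran \cite{BST} reduced the upper bounds to towers of bounded height. In two dimensions they obtained
$$
M_2(n)\le 2^{2^{(2+o(1))n}}\qquad\mbox{and}\qquad L_2(n)\le 2^{2^{O(n^2)}}\;.
$$
They asked whether $M_2(n)$ is closer to exponential or to doubly exponential.
As far as we are aware, no bound below doubly exponential was known.

The second exponential has a simple source.
One can make $k$ given rows monotone by applying the Erd\H{o}s--Szekeres theorem to each in turn, but every application takes the square root of the number of remaining columns.
If the rows are fixed in advance, this loss is unavoidable \cite{BM}.
Our main result shows that it disappears when rows and columns are chosen together.
\begin{theorem}\label{t:1}
$M_2(n)\le L_2(n)\le 2^{O(n^2\log n)}$.
\end{theorem}
For comparison, here is the two-dimensional case of the lower bound of \cite{FG}. We include its short proof for completeness.
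\begin{prop}\label{prop:1}
$M_2(n)>\sqrt{n!}$ for all $n\ge 2$.
\end{prop}
Thus both $M_2(n)$ and $L_2(n)$ are of the form $2^{n^{\Theta(1)}}$, which answers the question.
We do not determine the power of $n$, and we expect that the lower bound gives the right one.
\begin{conj}\label{conj:1}
$M_2(n)=2^{n^{1+o(1)}}$.
\end{conj}

The proof of Theorem \ref{t:1} resembles an argument of Nassar and Yuster \cite{NY}.
To bound the chromatic number of the acyclic subgraphs of a certain tournament, they study an arbitrary linear order of a square grid, which is the same thing as an array.
They first look for a long chain inside a row.
If there is none, the Erd\H{o}s--Szekeres theorem and a comparison of the ranges spanned by the rows give many comparable pairs, and the Gallai--Hasse--Roy--Vitaver theorem strings such pairs into a long path.
Our proof has two cases of the same kind.
In the first, many rows have many entries in a short range of values, and we apply the Erd\H{o}s--Szekeres theorem inside these ranges.
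In the second, we find many pairs of columns that differ by an increase in a single chosen row, and we string these pairs into a long path by peeling off sinks.
The test that decides between the two cases is different from theirs, and we use none of their lemmas.

For $d\ge 3$, the best bounds known to us are those of Gir\~ao, Kronenberg and Scott \cite{GKS}, who proved that
$$
M_d(n)\le 2^{2^{O(n^{d-1})}}\qquad\mbox{and}\qquad L_d(n)\le 2^{2^{2^{O(n^{d-2})}}}\;.
$$
Our second result improves both.
\begin{theorem}\label{t:2}
For every fixed $d\ge 3$ we have $M_d(n)\le L_d(n)\le 2^{2^{O(n^{d-2}\log n)}}$.
\end{theorem}
We leave open whether a single exponential suffices when $d\ge 3$.

Section 2 contains the proof of Theorem \ref{t:1} and Section 3 that of Theorem \ref{t:2}.
Proposition \ref{prop:1} is proved in Section 4.
We assume throughout that $n\ge 2$.

\section{Upper bound for $L_2(n)$}

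A linear order on a set of integers is {\em increasing} on a subset if it agrees there with the natural order, and {\em decreasing} if it agrees there with the reverse order.
We begin with a counting form of the Erd\H{o}s--Szekeres theorem.

\begin{lemma}\label{l:common}
Let $X$ be a finite set of integers and let $\alpha>0$.
Let $D_1,\ldots,D_s$ be subsets of $X$, each with at least $\max\{n^2,\alpha|X|\}$ elements and each carrying a linear order.
Then there are an $n$-set $A\subseteq X$ and at least $\frac{s}{2}\left(\frac{\alpha}{2n^2}\right)^n$ indices $i$ with $A\subseteq D_i$, such that the corresponding orders are all increasing on $A$ or all decreasing on $A$.
\end{lemma}
\Proof
Every $n^2$-subset of $D_i$ contains an $n$-set on which the order of $D_i$ is monotone.
By double counting, $D_i$ contains at least $\binom{|D_i|}{n}/\binom{n^2}{n}$ such $n$-sets.
As $|D_i|\ge n^2\ge 2n$, we have $\binom{|D_i|}{n}\ge(\alpha/2)^n\binom{|X|}{n}$.
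So a random $n$-subset of $X$ is a monotone subset of $D_i$ with probability at least $(\alpha/2n^2)^n$.
Average over $i$ and keep the more common direction.
\qed

\vspace*{10pt}
Let $E\subseteq[N]^e$ carry distinct values, and let $T\le N^e$.
To {\em color $E$ by value} with $T$ colors, we list its points in increasing order of value and cut the list into $T$ consecutive parts, each with at most $\lceil|E|/T\rceil\le 2N^e/T$ points.
The $i$th part receives color $i$, so a smaller color implies a smaller value.
Given $\tau\ge 1$, a point of $E$ is {\em $\tau$-thin in direction $j$} if the line through it in direction $j$ contains at most $N/\tau$ points of its color.

\begin{lemma}\label{l:thin}
Let $e\ge 2$ and let $E\subseteq[N]^e$ be colored by value with $T$ colors.
Then all but at most $4\tau^2T^{-1/(e-1)}N^e$ points of $E$ are $\tau$-thin in some direction.
\end{lemma}
\Proof
Fix a color, and let $F$ be the set of points of this color that are $\tau$-thin in no direction.
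Let $F_j$ be the projection of $F$ that omits coordinate $j$.
Each line in direction $j$ that meets $F$ contains more than $N/\tau$ points of the color, so $|F_j|\le 2\tau N^{e-1}/T$.
The Loomis--Whitney inequality \cite{LW} states that $|F|^{e-1}\le\prod_j|F_j|$. Hence
$$
|F|\le(2\tau/T)^{e/(e-1)}N^e\le 4\tau^2T^{-e/(e-1)}N^e\;.
$$
Now sum over the $T$ colors.
\qed

\vspace*{10pt}
For the rest of this section put
$$
q=48n^2\;,\qquad \rho=\frac{1}{32q^2}\;.
$$
The next lemma will be applied to a single column. It finds a monotone sequence of $n$ large groups of entries.

\begin{lemma}\label{l:boxes}
Let $[N]$ be divided into $q$ intervals of equal length, called {\em blocks}.
Let $Y\subseteq[N]$ satisfy $|Y|\ge N/8$, and let $\psi:Y\to[T]$ take each value at most $N/q$ times.
Then there are blocks $I_1<\cdots<I_n$ and disjoint intervals $J_1,\ldots,J_n$ of $[T]$, in increasing or in decreasing order, such that $|I_j\cap\psi^{-1}(J_j)|\ge\rho N$ for all $j$.
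\end{lemma}
\Proof
Cut $[T]$ into intervals from left to right, closing an interval as soon as its preimage has at least $N/q$ elements.
This gives at most $2q$ intervals, each with a preimage of size at most $2N/q$.
For a block $I$ and one of these intervals $J$, call the pair $(I,J)$ {\em full} if $|I\cap\psi^{-1}(J)|\ge\rho N$.
The pairs that are not full account for at most $2q^2\rho N=N/16$ elements of $Y$, so the full pairs account for at least $N/16$.

Take a maximal family of full pairs with distinct blocks and distinct intervals, and let $s$ be its size.
Every full pair shares its block or its interval with a member of the family.
Therefore $3sN/q\ge N/16$, that is, $s\ge n^2$.
Sort the family by blocks and apply the Erd\H{o}s--Szekeres theorem to the intervals.
\qed

\vspace*{10pt}
\noindent
{\bf Proof of Theorem \ref{t:1}.}
Set
$$
K=\frac{4n^3}{\rho}\;,\qquad \tau=(2Kn^2)^{n+1}\;,\qquad T=8\tau^2\;,\qquad N=T^{5n}\;.
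$$
Then $K=O(n^7)$ and $N=2^{O(n^2\log n)}$. Also, $N/q$ and $\rho N$ are integers.
We show that every array $f$ on $[N]^2$ has a lex-monotone subarray of size $n$.

Color the entries by value with $T$ colors, and write $\phi(r,c)$ for the color of $(r,c)$.
By Lemma \ref{l:thin}, at least $N^2/2$ entries are $\tau$-thin in some direction.
Transposing if necessary, we may assume that at least $N^2/4$ entries have a color that occurs at most $N/\tau$ times in their column.
Call these entries {\em thin}.
At least $N/8$ columns have at least $N/8$ thin entries each.

Since $\tau\ge q$, Lemma \ref{l:boxes} applies to the thin entries of each such column.
There are at most $(qT^2)^n\le T^{3n}$ possible outcomes.
So there is a set $C$ of at least $N/(8T^{3n})$ columns that all yield the same $I_1,\ldots,I_n$ and $J_1,\ldots,J_n$.
For $c\in C$ and $j\in[n]$, fix a set $R_j(c)\subseteq I_j$ of exactly $\rho N$ rows $r$ for which $(r,c)$ is thin and $\phi(r,c)\in J_j$.

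Let $\Omega$ be the set of all tuples $(c,r_1,\ldots,r_n)$ with $c\in C$ and $r_j\in R_j(c)$ for every $j$. Thus $|\Omega|=|C|(\rho N)^n$.
The {\em signature} of such a tuple is the list of the $n$ pairs $(r_\ell,\phi(r_\ell,c))$.
Its {\em $j$-signature} is the same list with the $j$th pair omitted.
If $\sigma$ is a signature or a $j$-signature, let $B(\sigma)$ be the set of columns $c'\in C$ that are consistent with it.
This means that, for each pair $(r_\ell,a_\ell)$ listed in $\sigma$, we have $r_\ell\in R_\ell(c')$ and $\phi(r_\ell,c')=a_\ell$.
A signature $\sigma$ belongs to exactly $|B(\sigma)|$ tuples of $\Omega$.
Since all the sets $R_j(c)$ have the same size,
\begin{equation}\label{e:1}
\mbox{a $j$-signature $\sigma'$ belongs to exactly $\rho N|B(\sigma')|$ tuples of $\Omega$.}
\end{equation}

Consider a tuple with signature $\sigma$ and with $j$-signatures $\sigma_1,\ldots,\sigma_n$.
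Call it {\em rare} if $|B(\sigma)|<n^2$.
Call it {\em $j$-heavy} if it is not rare and $|B(\sigma)|\ge|B(\sigma_j)|/K$.
Call it {\em light} if it is neither rare nor $j$-heavy for any $j$.
There are at most $(NT)^n$ signatures, so the proportion of rare tuples is at most
$$
\frac{n^2(NT)^n}{|C|(\rho N)^n}\le\frac{8n^2T^{4n}}{\rho^nN}=\frac{8n^2}{(\rho T)^n}\le\frac14\;.
$$
Hence one of the following two cases occurs.

\vspace*{8pt}
\noindent
{\em Case 1: for some $j$, at least $|\Omega|/(4n)$ tuples are $j$-heavy.}
By averaging and (\ref{e:1}), there is a $j$-signature $\sigma'$ with $X=B(\sigma')\neq\emptyset$ that belongs to at least $\rho N|X|/(4n)$ $j$-heavy tuples.
Any one row serves as $r_j$ in at most $|X|$ of them, so at least $\rho N/(4n)$ different rows do.
For each such row $r$, choose one of these tuples with $r_j=r$, and let $D_r=B(\sigma)$, where $\sigma$ is its signature.
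Then $D_r\subseteq X$ and $|D_r|\ge\max\{n^2,|X|/K\}$.
Moreover, the entries $(r,c)$ with $c\in D_r$ are thin and all have the same color.

Order $D_r$ by the values $f(r,\cdot)$, and apply Lemma \ref{l:common} with $\alpha=1/K$.
We obtain a set $A$ of $n$ columns and a set $R$ of rows with
$$
|R|\ge\frac{\rho N}{8n}(2Kn^2)^{-n}=\frac{n^2N}{2K(2Kn^2)^n}\ge\frac{n^2N}{\tau}\;.
$$
On $A$, every row of $R$ is thin and has a single color, and these rows are all increasing or all decreasing.
Looking at one column of $A$, we see that no color is taken by more than $N/\tau$ rows of $R$.
So $R$ contains $n^2$ rows with distinct colors.
By the Erd\H{o}s--Szekeres theorem, the colors of some $n$ of them form a monotone sequence.
These $n$ rows and the columns of $A$ form a lex-monotone subarray.

\vspace*{8pt}
\noindent
{\em Case 2: at least $|\Omega|/2$ tuples are light.}
Say that a tuple $\omega'$ {\em raises} a tuple $\omega$ at $j$ if they have the same rows $r_1,\ldots,r_n$ and the same $j$-signature, and the color in row $r_j$ is larger for $\omega'$ than for $\omega$.
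Let $\Omega_0$ be the set of light tuples.
For $s=1,\ldots,n^3$, let $j(s)\in[n]$ be congruent to $s$ modulo $n$.
Let $\Omega_s$ consist of those tuples of $\Omega_{s-1}$ that are raised at $j(s)$ by some tuple of $\Omega_{s-1}$.

We bound the loss in step $s$. Write $j=j(s)$, and fix a $j$-signature $\sigma'$ and a row $r_j$.
Among the tuples of $\Omega_{s-1}$ with these data, only those with the largest color in row $r_j$ are discarded.
These have a common signature and are light, so there are at most $|B(\sigma')|/K$ of them.
Summing over $r_j$ and $\sigma'$, and using (\ref{e:1}), we get
$$
|\Omega_{s-1}\setminus\Omega_s|\le\sum_{\sigma'}\frac{N|B(\sigma')|}{K}=\frac{|\Omega|}{\rho K}=\frac{|\Omega|}{4n^3}\;.
$$
Consequently $|\Omega_{n^3}|\ge|\Omega|/4>0$.

Choose $\omega_{n^3}\in\Omega_{n^3}$.
Then, for $s=n^3,\ldots,1$ in turn, choose $\omega_{s-1}\in\Omega_{s-1}$ that raises $\omega_s$ at $j(s)$.
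All these tuples have the same rows $r_1,\ldots,r_n$.
In any $n$ consecutive steps, the color in each row goes up once and otherwise stays the same.
Keeping every $n$th tuple, we obtain columns $c_1,\ldots,c_{n^2}$ with
$$
\phi(r_j,c_1)<\phi(r_j,c_2)<\cdots<\phi(r_j,c_{n^2})\qquad\mbox{for all $j\in[n]$.}
$$
In particular, these columns are distinct integers, so they have a monotone subsequence with $n$ terms.
On these $n$ columns, the rows $r_1,\ldots,r_n$ are all increasing or all decreasing.
Finally, $r_j\in I_j$ and the colors of row $r_j$ on these columns lie in $J_j$.
Since $I_1<\cdots<I_n$, and $J_1,\ldots,J_n$ are disjoint and in monotone order, the subarray is lex-monotone.
\qed

\section{Upper bound for $L_d(n)$}

Let $f$ be an array on $[N]^d$.
A set $W$ of entries is {\em separated at $i$} if the following holds for every $w\in[N]^{i-1}$ and all $a\neq a'$.
The values on the entries of $W$ that begin with $(w,a)$ are all smaller, or all larger, than the values on the entries of $W$ that begin with $(w,a')$.
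This property passes to subsets.
It defines a linear order on the possible successors $a$ of each prefix $w$, although this order may depend on $w$.
We first obtain separation, at a singly exponential cost, and then make these orders monotone.

\begin{lemma}\label{l:separate}
For every $d\ge 2$ there is an integer $b$ with the following property.
Let $t\ge 2$ and $N\ge 2^{t^b}$, and let $f$ be an array on $[N]^d$.
After a permutation of the coordinates, there are $t$-sets $A_1,\ldots,A_{d-1}\subseteq[N]$ and sets $U\subseteq A_1\times\cdots\times A_{d-1}$ and $E\subseteq[N]$ such that
$$
|U|\ge(t/8d)^{d-1}\;,\qquad |E|\ge 2^{-t^b}N\;,
$$
and $U\times E$ is separated at $1,\ldots,d-1$.
\end{lemma}
\Proof
For $k=0,\ldots,d-1$ we construct $U_k\subseteq A_1\times\cdots\times A_k$ and $E_k\subseteq[N]^{d-k}$ such that $U_k\times E_k$ is separated at $1,\ldots,k$ and
$$
|U_k|\ge(t/8d)^k\;,\qquad |E_k|\ge\delta_kN^{d-k}\;,\qquad \log(1/\delta_k)\le t^{O(1)}\;.
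$$
Initially $U_0$ consists of the empty tuple, $E_0=[N]^d$ and $\delta_0=1$.

Suppose that $k\le d-2$ and that $U_k,E_k$ have been constructed. Put
$$
e=d-k\;,\qquad \delta=\delta_k\;,\qquad \tau=\lceil 64d^2t/\delta\rceil\;,\qquad T=\lceil 8\tau^2/\delta\rceil^d\;.
$$
Then $\log T\le t^{O(1)}$, so $T\le N$ if $b$ is large enough.
For each $u\in U_k$, let $\phi_u$ be the coloring of $E_k$ with $T$ colors by the values $f(u,\cdot)$.
By Lemma \ref{l:thin}, at least half of the points of $E_k$ are $\tau$-thin under $\phi_u$ in some direction.
So there is one direction in which $z$ is $\tau$-thin under $\phi_u$ for at least a $1/(2d)$ proportion of the pairs $(u,z)\in U_k\times E_k$.
We permute the last $e$ coordinates so that this direction comes first among them. This does not affect separation at $1,\ldots,k$.

For $y\in[N]^{e-1}$ let $Y(y)=\{a:(a,y)\in E_k\}$, and call $y$ {\em long} if $|Y(y)|\ge\delta N/(8d)$.
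At most $|E_k|/(8d)$ points $(a,y)$ of $E_k$ have a $y$ that is not long.
Choose $y$ with probability $|Y(y)|/|E_k|$, and then choose $a_1,\ldots,a_t$ independently and uniformly from $Y(y)$.
Each point $(a_i,y)$ is then uniformly distributed in $E_k$.
Call a pair $(u,i)\in U_k\times[t]$ {\em unique} if $\phi_u(a_i,y)\neq\phi_u(a_{i'},y)$ for all $i'\neq i$.

Fix $i$ and choose $u\in U_k$ uniformly and independently of the rest.
With probability at least $3/(8d)$, the vector $y$ is long and $(a_i,y)$ is $\tau$-thin under $\phi_u$ in the chosen direction.
Given this, $(u,i)$ fails to be unique with probability at most
$$
t\cdot\frac{N/\tau}{\delta N/(8d)}\le\frac{1}{8d}\le\frac13\;.
$$
So with probability at least $1/(4d)$, the vector $y$ is long and $(u,i)$ is unique.
Call an outcome $(y,a_1,\ldots,a_t)$ {\em successful} if $y$ is long and at least a $1/(8d)$ proportion of the pairs in $U_k\times[t]$ are unique.
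By averaging, the probability of success is at least $1/(8d)$.
Each successful outcome has probability
$$
\frac{|Y(y)|^{1-t}}{|E_k|}\le(8d/\delta)^tN^{-(t+e-1)}\;,
$$
so there are at least $(\delta/8d)^{t+1}N^{t+e-1}$ of them.

There are at most $N^t$ choices for $(a_1,\ldots,a_t)$, and at most $T^{t^d}$ choices for the table of colors $\phi_u(a_i,y)$, where $u\in U_k$ and $i\in[t]$.
Fix a most popular choice of both among the successful outcomes, and let $E_{k+1}$ be the set of the corresponding vectors $y$.
We may take
$$
\delta_{k+1}=(\delta/8d)^{t+1}T^{-t^d}\;,
$$
so $\log(1/\delta_{k+1})\le t^{O(1)}$.
The table determines which pairs are unique.
Let $A_{k+1}$ be a $t$-set containing $a_1,\ldots,a_t$, and let $U_{k+1}=\{(u,a_i):(u,i)\mbox{ is unique}\}$.
Different unique pairs give different elements, so $|U_{k+1}|\ge|U_k|t/(8d)$.

The set $U_{k+1}\times E_{k+1}$ is contained in $U_k\times E_k$, so it is separated at $1,\ldots,k$.
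Its entries that begin with $(u,a_i)$ have a single color under $\phi_u$, and for a fixed $u$ these colors are distinct.
So it is separated at $k+1$ as well.
At the end we take $U=U_{d-1}$ and $E=E_{d-1}$.
\qed

\vspace*{10pt}
Lemma \ref{l:common} retains only an exponentially small proportion of the given orders.
The next lemma retains a polynomial proportion, provided that the ground set is large.
Its proof combines a standard halving argument with the doubling argument familiar from Hilbert's cube lemma.
Related arguments for families of permutations appear in \cite{GMT}.

\begin{lemma}\label{l:cube}
Let $h=2\lceil\log n\rceil$, and suppose that $s$ linear orders are given on a set $E$ of at least $2^{(s+1)^2h^2}$ integers.
Then there is an $n$-subset of $E$ on which at least $s/(4n^2)$ of the orders are increasing, or at least $s/(4n^2)$ of them are decreasing.
\end{lemma}
\Proof
Add the natural order to the list, making $p=s+1$ orders.
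Two disjoint sets are {\em apart} if, in each of the $p$ orders, one of them entirely precedes the other.

Every set of size $2^pm$ contains two sets of size $m$ that are apart.
To see this, split the set in half according to the first order, and treat the other orders one at a time.
If the current sets $Y,Z$ have size $2r$, split $Y\cup Z$ in half according to the next order.
One of $Y,Z$ has at least $r$ elements in the lower half, and then the other has at least $r$ elements in the upper half. Keep $r$ such elements of each.
This proves the assertion.
Applying it repeatedly, we see that every set of size $2^{pg}m$ contains $2^g$ sets of size $m$ that are pairwise apart.

We define cubes and their types recursively.
A {\em $0$-cube} is a single point, and its type is empty.
An {\em $\ell$-cube} consists of two $(\ell-1)$-cubes, its {\em halves}, which are apart and have the same type.
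Its type is that common type followed by $s$ signs, which record whether or not each given order ranks the halves as the natural order does.
There are at most $2^{s\ell}$ types of $\ell$-cubes.

Every set of size $2^{p^2\ell^2}$ contains an $\ell$-cube.
This is clear for $\ell=0$.
For $\ell\ge1$, the set contains $2^{p\ell}$ sets of size $2^{p^2(\ell-1)^2}$ that are pairwise apart.
By induction each of them contains an $(\ell-1)$-cube, and two of these cubes have the same type.

Thus $E$ contains an $h$-cube.
Label its points by $\{0,1\}^h$, where digit $\ell$ tells which half of its $\ell$-cube contains the point.
The type assigns signs $\varepsilon_1,\ldots,\varepsilon_h$ to each given order.
If $\ell$ is the largest position in which two labels differ, then $\varepsilon_\ell$ tells whether that order agrees with the natural order on the two points.
At least $s2^{-h}\ge s/(4n^2)$ orders have the same $h$ signs, and some $h/2$ of these signs are equal.
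The points whose other $h/2$ digits are zero form a set of size $2^{h/2}\ge n$.
The chosen orders are all increasing or all decreasing on this set.
\qed

\vspace*{10pt}
\noindent
{\bf Proof of Theorem \ref{t:2}.}
Define
$$
\alpha_{d-1}=\frac{(8d)^{-(d-1)}}{4n^2}\;,\qquad \alpha_{k-1}=\left(\frac{\alpha_k}{4n^2}\right)^{n+1}\quad\mbox{for $k=d-1,\ldots,1$,}
$$
and let $t=\lceil 2n^2/\alpha_1\rceil$.
It takes $d-2$ steps to go from $\alpha_{d-1}$ to $\alpha_1$, so $\log t=O(n^{d-2}\log n)$.
With $b$ and $h$ as in the two lemmas, let
$$
N=2^{\,t^b+(t^{d-1}+1)^2h^2}=2^{2^{O(n^{d-2}\log n)}}\;,
$$
and let $f$ be an array on $[N]^d$.

Apply Lemma \ref{l:separate} to obtain $A_1,\ldots,A_{d-1}$, $U$ and $E$.
Each $u\in U$ orders $E$ by the values $f(u,\cdot)$, and $|U|\le t^{d-1}$.
By Lemma \ref{l:cube}, there are an $n$-set $B_d\subseteq E$ and a set $V_{d-1}\subseteq U$ with $|V_{d-1}|\ge\alpha_{d-1}t^{d-1}$, such that the orders given by $V_{d-1}$ are all increasing or all decreasing on $B_d$.

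We now treat the coordinates $k=d-1,\ldots,1$ in turn.
Suppose that $V_k\subseteq A_1\times\cdots\times A_k$ satisfies $|V_k|\ge\alpha_kt^k$ and $V_k\times B_{k+1}\times\cdots\times B_d\subseteq U\times E$.
For $w\in A_1\times\cdots\times A_{k-1}$ let $D_w=\{a:(w,a)\in V_k\}$.
At least $\alpha_kt^{k-1}/2$ prefixes $w$ satisfy $|D_w|\ge\alpha_kt/2\ge n^2$.
Since $U\times E$ is separated at $k$, the values of $f$ induce a linear order on each $D_w$.
Lemma \ref{l:common}, with $\alpha=\alpha_k/2$, gives an $n$-set $B_k\subseteq A_k$ and a set $V_{k-1}$ of prefixes with
$$
|V_{k-1}|\ge\frac{\alpha_k}{4}\left(\frac{\alpha_k}{4n^2}\right)^nt^{k-1}\ge\alpha_{k-1}t^{k-1}\;.
$$
Here $V_{k-1}\times B_k\subseteq V_k$, and the orders given by $V_{k-1}$ are all increasing or all decreasing on $B_k$.

At the end $V_0$ is nonempty, so $B_1\times\cdots\times B_k\subseteq V_k$ for all $k\le d-1$.
Consider two entries of $B_1\times\cdots\times B_d$ that first differ in coordinate $k$.
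Their common prefix lies in $V_{k-1}$.
Hence their values compare according to their $k$th coordinates, in a direction that depends only on $k$.
So this subarray is lex-monotone.
\qed

\section{Random arrays}

{\bf Proof of Proposition \ref{prop:1}.}
Let $N=\lfloor\sqrt{n!}\rfloor$, and assign the values $1,\ldots,N^2$ to $[N]^2$ by a uniformly random bijection.
In a fixed subarray of size $n$, the $n$ rows are ordered independently and uniformly.
So this subarray is monotone with probability at most $2(n!)^{-n}$.
The expected number of monotone subarrays of size $n$ is therefore at most
$$
2\binom{N}{n}^2(n!)^{-n}\le\frac{2N^{2n}}{(n!)^{n+2}}\le\frac{2}{(n!)^2}<1\;.
$$
Some array of size $N$ has none, and so $M_2(n)\ge N+1$.
\qed

\end{document}
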